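\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The Kreiss matrix theorem on nuclear spaces]{The Kreiss matrix theorem on nuclear spaces, with applications to smooth functions and distributions}
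\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kreiss matrix theorem holds on every sequentially complete nuclear space, in particular on spaces of smooth functions and of distributions. If the Ces\`aro means of all rotations of an operator are equicontinuous, or if it merely satisfies the Kreiss resolvent condition, then the operator is power bounded, polynomially bounded, and contractive for a fundamental system of Hilbertian seminorms. Consequently, on these spaces the Hille--Yosida theorem needs only the first power of the resolvent on a half-plane. Among Fr\'echet spaces with a basis, the theorem characterizes nuclearity. On a closed manifold of dimension $d$, passing from the resolvent to the powers costs $d+\varepsilon$ derivatives, and $d$ is optimal. We also determine the symbols of the composition operators which satisfy these conditions.
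\end{abstract}

\maketitle

\section{Introduction}

The spaces $\E(X)$ of smooth functions and $\D'(X)$ of distributions on a manifold $X$ are Montel spaces, so every power bounded operator $T$ on them is uniformly mean ergodic. This paper is about the opposite passage, from control of the Ces\`aro means of $T$ to control of its powers. The means of $T$ alone are not enough, as the $2\times2$ Jordan block with eigenvalue $-1$ shows. For matrices the right hypothesis was found by Kreiss \cite{Kreiss}. It is a bound for $(1-|z|)(I-zT)^{-1}$ on the unit disc, and it holds whenever the Ces\`aro means of the rotations $\lambda T$, $|\lambda|=1$, are uniformly bounded. A family of $N\times N$ matrices has this property if and only if its powers are uniformly bounded, and if and only if its members are contractions for uniformly equivalent Hilbert norms. We show that this theorem remains true for arbitrary operators on $\E(X)$, on $\D'(X)$, and on every other sequentially complete nuclear space.

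The relation between mean ergodicity and power boundedness has been studied for (weighted) composition operators on spaces of real analytic functions \cite{BD}, of smooth functions and distributions \cite{K19,K20,KS,AJM}, and of rapidly decreasing functions \cite{FGJ,AJK}. Our starting point is the paper \cite{KS} of Kalmes and Santacreu, who characterize mean ergodicity on Montel spaces by Ces\`aro boundedness and sublinear growth of orbits. In the general theory, mean ergodic theorems characterize the reflexive spaces and the Montel spaces among Fr\'echet spaces with a basis \cite{FLW,ABR}. The Kreiss condition has mainly been studied on Banach spaces. The constant in the matrix theorem grows linearly with $N$ \cite{Spijker}, and on Hilbert space every step of the theorem fails. The powers may grow like $n^{1-\varepsilon}$ \cite{STW}, even if all rotated means are uniformly bounded \cite{BM}; see \cite{BBMP,CCEL,Arnold} for upper bounds and \cite{EZ} for semigroups. A power bounded operator need not be polynomially bounded \cite{Foguel,Lebow}, and a polynomially bounded one need not be similar to a contraction \cite{Pisier}. We know of no earlier version of the theorem for nuclear spaces.

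The plan of the paper is the following. Section \ref{sec:abstract} contains the main result, Theorem \ref{thm:main}. Its proof rests on a procedure which lowers the degree of a finite Blaschke product $B$ by one while changing $B(T)x$ by a summable amount (Proposition \ref{prop:key}). We deduce an asymptotic expansion of the powers (Corollary \ref{cor:expansion}) and a Hille--Yosida theorem with a first order resolvent estimate (Theorem \ref{thm:HY}). In Section \ref{sec:basis} we prove a converse. A Fr\'echet space with a basis satisfies Theorem \ref{thm:main} only if it is nuclear, and a K\"othe echelon space is nuclear as soon as the Kreiss condition implies power boundedness on it (Theorem \ref{thm:converse}). In Section \ref{sec:smooth} we find the optimal loss of derivatives in the Sobolev scale (Theorem \ref{thm:loss}). We also show that the sufficient condition for mean ergodicity in \cite{KS} already forces power boundedness, and we describe the Kreiss bounded composition operators on $\E(X)$ (Theorem \ref{thm:smooth}). Finally, in Section \ref{sec:distributions} we prove that a diffeomorphism induces a Kreiss bounded operator on $\D'(X)$ exactly when it is an isometry with relatively compact orbits (Theorem \ref{thm:distributions}).

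\section{General abstract results}\label{sec:abstract}

Throughout, $E$ is a complex locally convex Hausdorff space, $cs(E)$ is the set of its continuous seminorms, and $\cL(E)$ is the algebra of its continuous linear operators. A seminorm is \emph{Hilbertian} if it comes from a positive semidefinite Hermitian form. We write $\DD$ for the open unit disc, $\TT$ for the unit circle, $m$ for normalized arc length on $\TT$, and $\|\cdot\|_\infty$ for the supremum norm on $\overline\DD$. The Ces\`aro means of $T\in\cL(E)$ are $T^{[n]}=\frac1n\sum_{k=1}^nT^k$. The operator $T$ is \emph{power bounded} if its powers are equicontinuous, and \emph{mean ergodic} if $T^{[n]}$ converges pointwise to an element of $\cL(E)$.

Suppose that $I-zT$ is invertible in $\cL(E)$ for all $z\in\DD$. We call $p,q\in cs(E)$ a \emph{Kreiss pair} $(p,q)$ for $T$ if
\[
(1-|z|)\,p\big((I-zT)^{-1}x\big)\le q(x)\qquad(x\in E,\ z\in\DD).
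\]
A family $\cF\subseteq\cL(E)$ of such operators is \emph{Kreiss bounded} if for each $p$ there is $q$ such that $(p,q)$ is a Kreiss pair for every $T\in\cF$. An operator $T$ is Kreiss bounded if $\{T\}$ is.

\begin{remark}\label{rem:cesaro}
Let $E$ be sequentially complete. Assume that for each $p\in cs(E)$ there is $q\in cs(E)$ with $p((\lambda T)^{[n]}x)\le q(x)$ for all $\lambda\in\TT$, $n\in\N$ and $x\in E$. Then $p(T^nx)\le 2nq(x)$, so the Neumann series defines a continuous inverse of $I-zT$ for $z\in\DD$. Summation by parts gives
\[
(I-r\lambda T)^{-1}x=x+(1-r)\sum_{n\ge1}nr^n(\lambda T)^{[n]}x\qquad(0\le r<1).
\]
Hence $(p,p+q)$ is a Kreiss pair for $T$.
\end{remark}

For $N\in\N$ let $\cR_N$ consist of the quotients $P/Q$ of polynomials of degree at most $N$, where $Q$ has no zero in $\overline\DD$. Put $\cR=\bigcup_N\cR_N$. Let $\cB_N$ be the set of Blaschke products of degree at most $N$, unimodular constants included.

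If $T$ is Kreiss bounded, then $g\mapsto g(T)$ is a homomorphism from $\cR$ to $\cL(E)$, defined purely algebraically. The operators $G(z)=(I-zT)^{-1}$ are locally equicontinuous in $z\in\DD$ and satisfy $G(z)-G(w)=(z-w)G(z)TG(w)$. Therefore $G(\cdot)x$ is holomorphic, with $k$-th derivative $k!\,T^kG(z)^{k+1}x$. The functions $\zeta^k(1-z\zeta)^{-k-1}$, where $k\ge0$ and $z\in\DD$, span $\cR$. It follows that
\begin{equation}\label{eq:taylor}
\langle g(T)x,x'\rangle=\sum_{n\ge0}\hat g(n)\langle T^nx,x'\rangle\qquad(g\in\cR,\ x\in E,\ x'\in E'),
\end{equation}
where $\hat g(n)$ are the Taylor coefficients of $g$. Also $\langle T^nx,x'\rangle=O(n)$ by Cauchy's estimates.

Once $N$ is fixed, we put $P^*(\zeta)=\zeta^N\overline{P(1/\bar\zeta)}$ for polynomials $P$ of degree at most $N$. Then $|P^*|=|P|$ on $\TT$. If $P$ has no zero in $\DD$, write $P=c\prod_{j=1}^N(1-\bar\alpha_j\zeta)$ with $|\alpha_j|\le1$. Then
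\[
\frac{P^*}{P}=\frac{\bar c}{c}\prod_{j=1}^N\frac{\zeta-\alpha_j}{1-\bar\alpha_j\zeta},
\]
and the factors with $|\alpha_j|=1$ are constant. So $P^*/P\in\cB_N$, and $P^*/P\in\cB_{N-1}$ if $P$ vanishes somewhere on $\TT$. Every Blaschke product of degree $N$ is of the form $Q^*/Q$ with $Q$ free of zeros in $\overline\DD$.

Part (a) of the next lemma is a version of the classical fact that rational functions bounded by one are averages of Blaschke products, cf.\ \cite{Fisher}. Part (b) is the degree lowering step.

\begin{lemma}\label{lem:blaschke}
Let $B=Q^*/Q$ be a Blaschke product of degree $N\ge1$, where $Q$ has no zero in $\overline\DD$. Let $P$ be a polynomial of degree at most $N$, and put $f=P/Q$ and $f^*=P^*/Q$. Assume $\|f\|_\infty\le1$ and set
\[
B_t=\frac{(Q+tP)^*}{Q+tP}=\frac{B+\bar tf^*}{1+tf}.
\]
\begin{enumerate}
\item[(a)] If $0<r<1$, then $B_{rt}\in\cB_N$ for all $t\in\TT$, and $rf^*=\int_\TT tB_{rt}\,dm(t)$.
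\item[(b)] If $P^*=P$ and $\|f\|_\infty=1$, then there is $t\in\TT$ such that
\[
B_t\in\cB_{N-1}\qquad\text{and}\qquad B-B_t=(tB_t-\bar t\,)f.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $Q+rtP$ has no zero in $\overline\DD$, so $B_{rt}\in\cB_N$. Now integrate $tB_{rt}=(tB+rf^*)\sum_{k\ge0}(-rtf)^k$ over $t$.

(b) The function $f$ is not constant, since otherwise $P^*=P$ would make $B$ constant. Thus $|f|<1$ in $\DD$. Choose $\xi\in\TT$ with $|f(\xi)|=1$ and let $t=-1/f(\xi)$. Then $Q+tP$ vanishes at $\xi$ and nowhere in $\DD$, so $B_t\in\cB_{N-1}$. The identity is a rearrangement of $B_t(1+tf)=B+\bar tf$.
\end{proof}

Every $g\in\cR_N$ with $\|g\|_\infty\le1$ occurs as $f^*$ in the lemma. For fixed $r<1$ the functions $B_{rt}$ are uniformly bounded and holomorphic on a disc of radius greater than one. So we may integrate \eqref{eq:taylor} over $t$ and then let $r\to1$. For Kreiss bounded $T$ and $p\in cs(E)$ this gives
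\begin{equation}\label{eq:convex}
p(g(T)x)\le\|g\|_\infty\sup_{B\in\cB_N}p(B(T)x)\qquad(g\in\cR_N,\ x\in E).
\end{equation}

Next we need a bound that is linear in the degree. On Banach spaces it is known: it follows from the Besov calculus for Kreiss operators \cite{Vitse} and the Besov norms of rational functions \cite{AFP}. We give a direct proof.

\begin{lemma}\label{lem:linear}
There is an absolute constant $C_0$ with the following property. If $T$ is Kreiss bounded and $(p,q)$ is a Kreiss pair for $T$, then
\[
p(g(T)x)\le C_0N\|g\|_\infty\,q(x)\qquad(g\in\cR_N,\ x\in E).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:convex} we may assume $g=B\in\cB_N$. Let $q(x)\le1$, let $x'\in E'$ satisfy $|x'|\le p$, and put $\gamma_n=\langle T^nx,x'\rangle$. Then $|\sum_n\gamma_nz^n|\le(1-|z|)^{-1}$ on $\DD$. Hence $|\gamma_0|\le1$ and $|\gamma_1|\le4$. By the maximum principle, $F(z)=\sum_{n\ge0}\gamma_{n+2}z^n$ satisfies $(1-|z|^2)|F(z)|\le C$ with an absolute constant $C$. We have
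\[
\frac1\pi\int_\DD|z|^{2k}(1-|z|^2)\dA=\frac1{(k+1)(k+2)},
\]
where $\mathrm{dA}$ is area measure, so \eqref{eq:taylor} becomes
\[
\langle B(T)x,x'\rangle=B(0)\gamma_0+B'(0)\gamma_1+\frac1\pi\int_\DD B''(z)F(\bar z)(1-|z|^2)\dA(z).
\]
As $|B(0)|,|B'(0)|\le1$, it remains to show that $\int_\DD|B''|\dA\le90\pi N$.

Let $b_j(\zeta)=(\zeta-\alpha_j)/(1-\bar\alpha_j\zeta)$ be the factors of $B$, and put $H(\xi)=\sum_j|b_j'(\xi)|$ for $\xi\in\TT$. Each $|b_j'|$ is a Poisson kernel on $\TT$, so $\int H\,dm\le N$. For $\alpha\in\DD$ and $0\le r<1$ we have
\[
1-r\le|1-\bar\alpha r\xi|\qquad\text{and}\qquad|1-\bar\alpha\xi|\le2|1-\bar\alpha r\xi|.
\]
It follows that $|b_j'(r\xi)|\le4|b_j'(\xi)|$ and
\[
\int_0^1|b_j''(r\xi)|\,dr\le54(1-|\alpha_j|^2)\int_0^\infty\frac{ds}{(|1-\bar\alpha_j\xi|+s)^3}=27|b_j'(\xi)|.
\]
Where $1-r<1/H(\xi)$, we use the product rule in the form
\[
|B''(r\xi)|\le\sum_j|b_j''(r\xi)|+16H(\xi)^2.
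\]
Elsewhere we use Cauchy's estimate $|B''(r\xi)|\le2(1-r)^{-2}$. Together they give $\int_0^1|B''(r\xi)|\,dr\le(27+16+2)H(\xi)$. Integration over $\xi$ finishes the proof.
\end{proof}

For $p,q\in cs(E)$ the \emph{Gelfand number} $c_k(q,p)$ is the infimum of all $c>0$ such that $p\le cq$ on some subspace of $E$ of codimension at most $k$. In the following estimate these numbers take over the role of the dimension.

\begin{proposition}\label{prop:key}
Let $T\in\cL(E)$ be Kreiss bounded, with Kreiss pairs $(p_0,p_1)$ and $(p_2,p_3)$. Assume that $c_k=c_k(p_2,p_1)$ is finite for $k\ge1$. Then, for all $n\in\N$, $g\in\cR$ and $x\in E$,
\[
p_0(g(T)x)\le\|g\|_\infty\Big(C_0\,n\,p_1(x)+2C_0^2\,p_3(x)\sum_{N>n}N^2c_{\lfloor N/2\rfloor}\Big).
\]
\end{proposition}

\begin{proof}
Fix $x$ and put $M_N=\sup_{B\in\cB_N}p_0(B(T)x)$. Lemma \ref{lem:linear} gives $M_n\le C_0np_1(x)$. In view of \eqref{eq:convex}, it suffices to prove
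\begin{equation}\label{eq:step}
M_N\le M_{N-1}+2C_0^2N^2c_{\lfloor N/2\rfloor}\,p_3(x)\qquad(N\ge2).
\end{equation}

Let $B=Q^*/Q$ have degree $N$ and let $c>c_{\lfloor N/2\rfloor}$. Choose a subspace $Z\subseteq E$ of complex codimension at most $N/2$ on which $p_1\le cp_2$. The map $P\mapsto P^*$ is an antilinear involution of the space of polynomials of degree at most $N$. Hence
\[
V=\{P/Q:\ \deg P\le N,\ P^*=P\}
\]
is a real vector space of dimension $N+1$. The requirement $f(T)x\in Z$ imposes at most $N$ real linear conditions on $f\in V$. So some $f\in V$ with $\|f\|_\infty=1$ satisfies it.

Take $t\in\TT$ from Lemma \ref{lem:blaschke}(b) and put $u=tB_t-\bar t$. Then $B-B_t=uf$, both $u$ and $f$ lie in $\cR_N$, and $\|u\|_\infty\le2$. Two applications of Lemma \ref{lem:linear} yield
\begin{align*}
p_0\big(B(T)x-B_t(T)x\big)&=p_0\big(u(T)f(T)x\big)\le2C_0N\,p_1(f(T)x)\\
&\le2C_0Nc\,p_2(f(T)x)\le2C_0^2N^2c\,p_3(x).
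\end{align*}
Since $B_t\in\cB_{N-1}$, this proves \eqref{eq:step}.
\end{proof}

We use two standard properties of a nuclear space $E$, see \cite[Chapter 28]{MV} or \cite{Pietsch}. First, $E$ has a fundamental system of Hilbertian seminorms, each of which is dominated by another one with a Hilbert--Schmidt linking map. Composing such maps, we obtain:
\begin{enumerate}
\item[(N1)] For $p\in cs(E)$ and $\kappa>0$ there is $q\in cs(E)$ with $q\ge p$ and $c_k(q,p)=O(k^{-\kappa})$.
\end{enumerate}
Second, let $E_p$ be the completion of $E/\ker p$. The existence of nuclear linking maps means:
\begin{enumerate}
\item[(N2)] For $p\in cs(E)$ there are $q\in cs(E)$, functionals $b_j\in E'$ with $|b_j|\le q$, vectors $y_j$ in the unit ball of $E_p$, and $\sigma_j\ge0$ with $\sum_j\sigma_j=1$, such that $y=\sum_j\sigma_jb_j(y)y_j$ in $E_p$ for all $y\in E$. In particular $p\le\sum_j\sigma_j|b_j|$.
\end{enumerate}

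We come to the main result.

\begin{theorem}\label{thm:main}
Let $E$ be a sequentially complete nuclear space. For $\cF\subseteq\cL(E)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\cF$ is Kreiss bounded.
\item[(ii)] $\{(\lambda T)^{[n]}:\ T\in\cF,\ \lambda\in\TT,\ n\in\N\}$ is equicontinuous.
\item[(iii)] $\{T^n:\ T\in\cF,\ n\in\N\}$ is equicontinuous.
\item[(iv)] For each $p\in cs(E)$ there is $q\in cs(E)$ such that $p(g(T)x)\le\|g\|_\infty q(x)$ for all $T\in\cF$, all polynomials $g$ and all $x\in E$.
\item[(v)] For each $p\in cs(E)$ there is $q\in cs(E)$ such that every $T\in\cF$ admits a Hilbertian seminorm $h$ with $p\le h\le q$ and $h(Tx)\le h(x)$ for all $x\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (v)$\Rightarrow$(iii)$\Rightarrow$(ii) are obvious, and (ii)$\Rightarrow$(i) is Remark \ref{rem:cesaro}.

Assume (i) and let $p_0\in cs(E)$. Choose $p_1$ such that $(p_0,p_1)$ is a Kreiss pair for all $T\in\cF$. By (N1), choose $p_2\ge p_1$ with $c_k(p_2,p_1)=O(k^{-4})$. Finally choose $p_3$ such that $(p_2,p_3)$ is a Kreiss pair for all $T\in\cF$. The series in Proposition \ref{prop:key} converges, and the case $n=1$ gives (iv).

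It remains to derive (v) from (iv). We define $h$ as a quotient seminorm, as in Paulsen's proof of his similarity theorem \cite{Paulsen}. Let $p\in cs(E)$. By (N2) there are $p_1\in cs(E)$, functionals $a_i$ with $|a_i|\le p_1$, and $\rho_i\ge0$ with $\sum_i\rho_i=1$, such that
\begin{equation}\label{eq:dominate}
p(y)\le\sum_i\rho_i|a_i(y)|\qquad(y\in E).
\end{equation}
Let $q_1$ correspond to $p_1$ in (iv). Apply (N2) to $q_1$, obtaining $q$, $b_j$, $\sigma_j$ and $y_j\in E_{q_1}$. None of these choices depends on $T$.

Fix $T\in\cF$. For a polynomial $g$, the functional $a_i\circ g(T)$ extends to $E_{q_1}$ with norm at most $\|g\|_\infty$, and the extension depends linearly on $g$. By the theorems of Hahn--Banach and Riesz there are measures $\mu_{ij}$ on $\TT$ of total variation at most one with
\[
(a_i\circ g(T))(y_j)=\int g\,d\mu_{ij}.
\]
For a polynomial $u(\zeta)=\sum_k\zeta^kx_k$ with coefficients in $E$, put $u(T)=\sum_kT^kx_k$ and
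\[
\|u\|^2=\sum_{i,j}\rho_i\sigma_j\int_\TT|b_j(u(\zeta))|^2\,d|\mu_{ij}|(\zeta).
\]
This is a Hilbertian seminorm on the space of such polynomials. Expanding each $x_k$ in $E_{q_1}$ gives
\[
a_i(u(T))=\sum_j\sigma_j\int b_j(u(\zeta))\,d\mu_{ij}(\zeta).
\]
So \eqref{eq:dominate} and the Cauchy--Schwarz inequality imply $p(u(T))\le\|u\|$. Define
\[
h(x)=\inf\{\|u\|:\ u(T)=x\}.
\]
As a quotient of a Hilbertian seminorm, $h$ is Hilbertian, and we have just seen that $p\le h$. The constant polynomial $u=x$ shows $h(x)\le q(x)$. If $u(T)=x$, then $(\zeta u)(T)=Tx$ and $\|\zeta u\|=\|u\|$. Hence $h(Tx)\le h(x)$.
\end{proof}

As a first consequence, the Kreiss condition determines the asymptotic behaviour of the powers. The result is a Jacobs--de Leeuw--Glicksberg decomposition with an absolutely convergent eigenvector expansion.

\begin{corollary}\label{cor:expansion}
Let $T$ be a Kreiss bounded operator on a complete nuclear space $E$. Then $P_\lambda x=\lim_n(\bar\lambda T)^{[n]}x$ exists for all $\lambda\in\TT$ and $x\in E$. For each $p\in cs(E)$ there is $q\in cs(E)$ with $\sum_{\lambda\in\TT}p(P_\lambda x)\le q(x)$ for all $x$, and
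\[
\lim_{n\to\infty}\Big(T^nx-\sum_{\lambda\in\TT}\lambda^nP_\lambda x\Big)=0\qquad(x\in E).
\]
\end{corollary}

\begin{proof}
The space $E$ is semi-reflexive, and $\bar\lambda T$ is power bounded by Theorem \ref{thm:main}. Hence $\bar\lambda T$ is mean ergodic \cite[Proposition 3.3]{BPR}, and $TP_\lambda=\lambda P_\lambda$. By (v) it suffices to consider seminorms $p$ for which $T$ is a contraction. Take $a_i$, $\rho_i$ and $q_1$ as in the preceding proof.

Given $x$, there are measures $\mu_i$ on $\TT$ with $\|\mu_i\|\le q_1(x)$ and $a_i(T^nx)=\int\zeta^n\,d\mu_i$ for $n\ge0$. By dominated convergence, $a_i(P_\lambda x)=\mu_i(\{\lambda\})$. So \eqref{eq:dominate} gives $\sum_\lambda p(P_\lambda x)\le q_1(x)$.

Put $y=x-\sum_\lambda P_\lambda x$. Then $a_i(T^ny)$ is the $n$-th moment of the continuous part of $\mu_i$. By Wiener's lemma and \eqref{eq:dominate}, the sequence $p(T^ny)$ tends to zero in the Ces\`aro sense. Since it is nonincreasing, it tends to zero.
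\end{proof}

The Hille--Yosida theorem on a sequentially complete space reads as follows \cite[Chapter IX, \S7]{Yosida}. A densely defined operator $A$ generates an equicontinuous $C_0$-semigroup if and only if the operators $(I-A/n)^{-k}$, $n,k\in\N$, exist in $\cL(E)$ and are equicontinuous. Even on Hilbert space, a first order estimate on the right half-plane cannot replace this condition \cite{EZ}. On nuclear spaces it can.

\begin{theorem}\label{thm:HY}
Let $A$ be a densely defined linear operator in a sequentially complete nuclear space $E$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ generates an equicontinuous $C_0$-semigroup.
\item[(ii)] For $\re\lambda>0$ the resolvent $R(\lambda)=(\lambda-A)^{-1}$ exists in $\cL(E)$, and $\{(\re\lambda)R(\lambda):\ \re\lambda>0\}$ is equicontinuous.
\item[(iii)] $A$ generates a $C_0$-semigroup which is contractive for a fundamental system of Hilbertian seminorms.
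\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) because $R(\lambda)$ is the Laplace transform of the semigroup.

Assume (ii) and let $T=I-2R(1)$. For $z\in\DD$ and $\lambda=(1+z)/(1-z)$ we have $I-zT=(1-z)(\lambda-A)R(1)$. Hence
\[
(I-zT)^{-1}=\frac{1}{1-z}\,I-\frac{2z}{(1-z)^2}\,R(\lambda).
\]
Since $1-|z|\le|1-z|$ and
\[
\frac{2|z|(1-|z|)}{|1-z|^2}\le\frac{1-|z|^2}{|1-z|^2}=\re\lambda,
\]
the operator $T$ is Kreiss bounded. By Theorem \ref{thm:main} it is a contraction for a fundamental system of Hilbertian seminorms $h$.

For $x$ in the domain of $A$ we have $T(x-Ax)=-(x+Ax)$. Thus $h(x+Ax)\le h(x-Ax)$, which means $\re\langle Ax,x\rangle_h\le0$. Consequently $(I-A/n)^{-1}=nR(n)$ is an $h$-contraction for each $n\in\N$. By the theorem quoted above, $A$ generates an equicontinuous $C_0$-semigroup $(U_t)_{t\ge0}$. For $x$ in the domain of $A$,
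\[
\frac{d}{dt}h(U_tx)^2=2\re\langle AU_tx,U_tx\rangle_h\le0,
\]
and (iii) follows by density.
\end{proof}

\section{Operators on Fr\'echet spaces with a basis}\label{sec:basis}

In this section we show that nuclearity is necessary in Theorem \ref{thm:main}, at least in the presence of a basis. We need two families of examples. The first adapts the Hilbert space weighted shifts of Bonilla and M\"uller \cite{BM} to all spaces $\ell^r$.

\begin{lemma}\label{lem:shift}
Let $1\le r\le\infty$, $0<\theta<1$ and $N\ge2$. There is a nilpotent operator $S$ on $\ell^r_N$ such that
\[
S^{N-1}e_1=N^\theta e_N\qquad\text{and}\qquad\|(\lambda S)^{[n]}\|\le\frac4{1-\theta}\quad(\lambda\in\TT,\ n\in\N).
\]
\end{lemma}

\begin{proof}
Let $r'$ be the conjugate exponent and put $w_k=k^{\theta/r'}(N+1-k)^{-\theta/r}$. Define $Se_k=(w_{k+1}/w_k)e_{k+1}$ for $k<N$ and $Se_N=0$. Then $S^{N-1}e_1=(w_N/w_1)e_N=N^\theta e_N$.

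The mean of $k^{-\theta}$ over an interval of positive integers with right end point $v$ is at most $v^{-\theta}/(1-\theta)$. Hence, for an interval $J=\{u,\dots,v\}\subseteq\{1,\dots,N\}$,
\begin{align*}
\|w\|_{\ell^r(J)}&\le v^{\theta/r'}(N+1-u)^{-\theta/r}\Big(\frac{|J|}{1-\theta}\Big)^{1/r},\\
\|1/w\|_{\ell^{r'}(J)}&\le v^{-\theta/r'}(N+1-u)^{\theta/r}\Big(\frac{|J|}{1-\theta}\Big)^{1/r'}.
\end{align*}
So the rank one matrix $W_J=(w_l/w_k)_{l,k\in J}$ has norm at most $|J|/(1-\theta)$.

The nonzero entries of $(\lambda S)^{[n]}$ have modulus $w_l/(nw_k)$, where $0<l-k\le n$. This matrix is therefore dominated entrywise by $\frac1n\sum_{i\ge1}W_{J_i}$, where $J_i$ is the set of indices in $((i-1)n,(i+1)n]$. The intervals $J_i$ with $i$ of a given parity are disjoint, and $|J_i|\le2n$. The estimate follows.
\end{proof}

\begin{lemma}\label{lem:conditional}
Let $E$ be a Fr\'echet space on which every Kreiss bounded operator is power bounded. Then every basis $(e_n)$ of $E$ is unconditional. More precisely, the coordinate projections $\Pi_F$ onto finite sets $F\subseteq\N$ are equicontinuous.
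\end{lemma}

\begin{proof}
The partial sum projections are equicontinuous. For a scalar sequence $\beta$ of bounded variation, summation by parts therefore defines the operator $D_\beta(\sum x_ne_n)=\sum\beta_nx_ne_n$. Moreover, sequences with uniformly bounded supremum and variation give an equicontinuous set of operators.

Let $L_n=2^{n^2}$, $\vartheta_n=2\pi/L_n$ and $T=D_{(e^{i\vartheta_n})}$. For $z\in\DD$ the function $\vartheta\mapsto(1-|z|)/(1-ze^{i\vartheta})$ is bounded by $1$, and its variation on $[0,2\pi]$ is $2\pi|z|/(1+|z|)\le\pi$. As $(\vartheta_n)$ is monotone, $T$ is Kreiss bounded. By assumption it is power bounded.

Given $F$, put $k=\frac12\sum_{j\in F}L_j$, so that $k\vartheta_n=\pi\sum_{j\in F}L_j/L_n$. The terms with $j>n$ are multiples of $2\pi$, and those with $j<n$ add up to at most $4\pi4^{-n}$. Thus
\[
T^k=I-2\Pi_F+D_\delta\qquad\text{with }|\delta_n|\le4\pi4^{-n}.
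\]
The operators $T^k$ and $D_\delta$ are equicontinuous as $F$ varies, and hence so are the $\Pi_F$.
\end{proof}

Together with Theorem \ref{thm:main}, the lemma recovers the unconditionality of bases in nuclear Fr\'echet spaces, which is part of the Dynin--Mityagin theorem \cite{DM}.

Let $0\le v_1\le v_2\le\cdots$ be sequences with $\sup_jv_j(n)>0$ for every $n$. For $1\le r\le\infty$, the K\"othe echelon space $K_r(v)$ consists of the sequences $x$ with $v_jx\in\ell^r$ for all $j$, where $\ell^r$ is replaced by $c_0$ if $r=\infty$. Its seminorms are $\|x\|_j=\|v_jx\|_{\ell^r}$. The next result is an ergodic counterpart of Wojty\'nski's characterizations of nuclearity by properties of bases \cite{Woj}.

\begin{theorem}\label{thm:converse}
\begin{enumerate}
\item[(a)] A K\"othe echelon space $K_r(v)$ is nuclear if and only if every Kreiss bounded operator on it is power bounded.
\item[(b)] A Fr\'echet space with a basis is nuclear if and only if every Kreiss bounded operator on it is a contraction for a fundamental system of Hilbertian seminorms.
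\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, nuclearity implies the stated property by Theorem \ref{thm:main}.

(a) Suppose that $K_r(v)$ is not nuclear. By the Grothendieck--Pietsch criterion, $K_r(v)$ is nuclear if for every $k$ there is $l$ with $v_k/v_l\in\ell^1$, where $0/0=0$. A product of four sequences in $\ell^4$ lies in $\ell^1$. So there is $k$ such that $v_k/v_l\notin\ell^4$ for all $l>k$.

Fix $l>k$. To each $n$ with $v_k(n)>0$ assign the \emph{type}
\[
\big(\lfloor\log_2(v_j(n)/v_k(n))\rfloor\big)_{k<j\le l},
\]
and call its last entry the \emph{height}. There are at most $(s+1)^l$ types of height $s$. If, for some constant $C$, every type of height $s$ had at most $C8^s$ members, then
\[
\sum_n\big(v_k(n)/v_l(n)\big)^4\le C\sum_s(s+1)^l2^{-s}<\infty,
\]
a contradiction. We can therefore choose, inductively, pairwise disjoint finite sets $J_l\subseteq\N$, $l>k$, such that the members of $J_l$ have a common type of some height $s_l$, and $N_l=|J_l|\ge l\,8^{s_l}$. On $J_l$, each quotient $v_j/v_k$ with $k\le j\le l$ is constant up to a factor $2$, and $v_l/v_k\le2N_l^{1/3}$.

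Identify the span of $\{e_n:n\in J_l\}$, normed by $\|\cdot\|_k$, with $\ell^r_{N_l}$ by rescaling the unit vectors. Let $T$ act on it as the operator of Lemma \ref{lem:shift} with $\theta=1/2$, and let $T$ vanish on all coordinates outside the sets $J_l$.

Fix $j\ge k$. On each block with $l\ge j$, the means $(\lambda T)^{[n]}$ have norm at most $16$ with respect to $\|\cdot\|_j$. On the finitely many remaining blocks, $\|\cdot\|_j$ is a norm and $T$ is nilpotent. Thus $T$ is continuous and its rotated means are equicontinuous. By Remark \ref{rem:cesaro}, $T$ is Kreiss bounded. However, the first unit vector $x_l$ of the $l$-th block satisfies
\[
\|T^{N_l-1}x_l\|_k=N_l^{1/2}\qquad\text{and}\qquad\|x_l\|_j\le2N_l^{1/3}\quad(j\le l).
\]
Since $N_l\to\infty$, the operator $T$ is not power bounded.

(b) Suppose that $E$ has a basis $(e_n)$ and the stated property. Applying it to the identity, we get an increasing fundamental sequence $(p_j)$ of Hilbertian seminorms. Every Kreiss bounded operator on $E$ is power bounded, so by Lemma \ref{lem:conditional} the changes of signs of the coefficients are equicontinuous. For a finite sum, the average of $p_j(\sum\pm x_ne_n)^2$ over all signs is $\sum|x_n|^2p_j(e_n)^2$. Hence $E$ is isomorphic to $K_2(v)$ with $v_j(n)=p_j(e_n)$, and it is nuclear by (a).
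\end{proof}

\section{Operators on $\E(X)$}\label{sec:smooth}

From now on $X$ is a connected, second countable smooth manifold without boundary, of dimension $d\ge1$. Then $\E(X)$ is a nuclear Fr\'echet space. If $X$ is compact, Proposition \ref{prop:key} also tells us how many derivatives are lost between the resolvent and the powers.

\begin{theorem}\label{thm:loss}
Let $X$ be compact. Let $\cF\subseteq\cL(\E(X))$ be a family for which $I-zT$ is invertible for all $T\in\cF$ and $z\in\DD$. Assume that for every $s\ge0$ there is $K_s$ with
\begin{equation}\label{eq:sobolev}
(1-|z|)\,\|(I-zT)^{-1}f\|_{H^s}\le K_s\|f\|_{H^s}\qquad(T\in\cF,\ z\in\DD,\ f\in\E(X)).
\end{equation}
Then for all $s\ge0$ and $\sigma>d$ there is $C$ such that
\[
\|g(T)f\|_{H^s}\le C\|g\|_\infty\|f\|_{H^{s+\sigma}}\qquad(T\in\cF,\ g\in\cR,\ f\in\E(X)).
\]
On the other hand, for each $0\le\sigma<d$ there is a single operator satisfying \eqref{eq:sobolev} whose powers are not uniformly bounded from $H^{s+\sigma}$ to $H^s$ for any $s\ge0$.
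\end{theorem}

\begin{proof}
Let $(u_j)_{j\ge1}$ be an orthonormal eigenbasis of the Laplacian of a Riemannian metric, ordered by eigenvalue. By Weyl's law, $|\sum f_ju_j|_t=(\sum j^{2t}|f_j|^2)^{1/2}$ is an equivalent norm on $H^{td}$. Clearly $c_k(|\cdot|_{t+\kappa},|\cdot|_t)\le(k+1)^{-\kappa}$.

Put $t=s/d$ and choose $\kappa>3$ with $\kappa/(\kappa-2)<\sigma/d$. Proposition \ref{prop:key} gives, for $\|g\|_\infty\le1$ and all $n\in\N$,
\[
|g(T)f|_t\le C\big(n|f|_t+n^{3-\kappa}|f|_{t+\kappa}\big).
\]
Here and below $C$ is independent of $T$, $g$, $n$ and $f$. Let $f_{(N)}$ be the component of $f$ in the span of $u_N,\dots,u_{2N-1}$, where $N=1,2,4,\dots$. Then $|f_{(N)}|_{t+\kappa}\le(2N)^\kappa|f_{(N)}|_t$. With $n=\lceil N^{\kappa/(\kappa-2)}\rceil$ we get
\[
|g(T)f_{(N)}|_t\le CN^{\kappa/(\kappa-2)}|f_{(N)}|_t\le CN^{\kappa/(\kappa-2)-\sigma/d}|f|_{t+\sigma/d}.
\]
Summing over the dyadic integers $N$ proves the first assertion.

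Now let $0\le\sigma<d$ and choose $\theta\in(\sigma/d,1)$. For $N=2,4,8,\dots$ let $T$ act on the span of $u_N,\dots,u_{2N-1}$ as the operator of Lemma \ref{lem:shift} with $r=2$, and put $Tu_1=0$. The rotated means of $T$ have norm at most $2^{t+2}/(1-\theta)$ with respect to $|\cdot|_t$. So \eqref{eq:sobolev} holds by Remark \ref{rem:cesaro}. But $|T^{N-1}u_N|_t\ge N^{t+\theta}$, while $|u_N|_{t+\sigma/d}=N^{t+\sigma/d}$.
\end{proof}

We do not know what happens at the end point $\sigma=d$.

We turn to the weighted composition operators $C_{w,\phi}f=w\cdot(f\circ\phi)$, where $w\in\E(X)$ and $\phi:X\to X$ is smooth. We write $C_\phi$ if $w=1$, and $\phi^n$ for the iterates of $\phi$. Theorem \ref{thm:main} and the Banach--Steinhaus theorem give the following.

\begin{corollary}\label{cor:weighted}
The operator $C_{w,\phi}$ is power bounded on $\E(X)$ if and only if for each $f\in\E(X)$ the averages
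\[
\frac1n\sum_{k=1}^n\lambda^k\,C_{w,\phi}^kf\qquad(n\in\N,\ \lambda\in\TT)
\]
form a bounded subset of $\E(X)$.
\end{corollary}

\begin{remark}\label{rem:KS}
For $X\subseteq\R$ write $(C_{w,\phi}^nf)^{(s)}=\sum_{j\le s}c_{s,j,n}\cdot(f^{(j)}\circ\phi^n)$. The sufficient condition for mean ergodicity in \cite[Theorem 3.2(i)]{KS} requires, among other things, that for every compact $K\subset X$ the set $\bigcup_n\phi^n(K)$ is relatively compact and
\[
\sup_{n}\frac1n\sum_{k=1}^n\sup_K|c_{s,j,k}|<\infty\qquad(0\le j\le s).
\]
These two requirements bound the averages in Corollary \ref{cor:weighted}. So that condition can only be satisfied by power bounded operators.
\end{remark}

The next example shows that the rotations cannot be omitted, even if the means converge. By Remark \ref{rem:KS}, it also shows that the condition from \cite{KS} is not necessary for mean ergodicity.

\begin{example}
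Let $X=\R$, $\phi=\mathrm{id}$ and $w=u-1$, where $u(x)=e^{-1/x^2}$ and $u(0)=0$. On a compact set we have $|u^{(k)}|\le C_{k,\delta}u^{1-\delta}$ for every $\delta\in(0,1)$. So for $1\le s\le n$, the $s$-th derivative of $w^n$ is bounded by a constant times
\[
\sum_{j=1}^sn^ju^{j(1-\delta)}e^{-(n-j)u}=O(n^{s\delta}).
\]
Thus $w^n/n\to0$ in $\E(\R)$. Since $1-w\ge1$, also $w(1-w^n)/(n(1-w))\to0$, so $C_{w,\phi}$ is mean ergodic. It is not power bounded, because $w^{2n}$ converges pointwise to a discontinuous function.
\end{example}

Without a weight, the Kreiss condition has a geometric meaning. Once power boundedness is known, we follow the limit retraction argument from holomorphic iteration theory \cite{Abate}, which was applied to composition operators in \cite{BD}. For monotone symbols on $\R$, compare \cite{AJM}.

We use two classical facts. The image of a smooth retraction of $X$ is a closed submanifold \cite{Cartan}. The isometry group of a connected Riemannian manifold is a Lie group which acts smoothly and properly \cite{KN}. In particular, an isometry with relatively compact orbits lies in a compact Lie group of diffeomorphisms.

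\begin{theorem}\label{thm:smooth}
For a smooth map $\phi:X\to X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C_\phi$ is Kreiss bounded on $\E(X)$.
\item[(ii)] For each $f\in\E(X)$, the set $\{\frac1n\sum_{k=1}^n\lambda^kf\circ\phi^k:\ n\in\N,\ \lambda\in\TT\}$ is bounded in $\E(X)$.
\item[(iii)] There are a smooth retraction $\pi$ of $X$ onto a submanifold $Y$, commuting with $\phi$, and a Riemannian metric on $Y$, with the following properties. The map $\phi|_Y$ is an isometry of $Y$ with relatively compact orbits, and $f\circ\phi^n-f\circ\phi^n\circ\pi\to0$ in $\E(X)$ for every $f\in\E(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, each of (i) and (ii) is equivalent to power boundedness of $C_\phi$. If (iii) holds, then the sequence $f\circ\phi^n\circ\pi$ is bounded in $\E(X)$, and hence so is $f\circ\phi^n$.

Conversely, let $C_\phi$ be power bounded. Applying this to the coordinates of a proper embedding of $X$ into Euclidean space, we see that $\{\phi^n\}$ is relatively compact in $C^\infty(X,X)$. The set $G$ of accumulation points of the sequence $(\phi^n)$ is a compact commutative semigroup under composition.

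Given $\alpha,\beta\in G$, write $\alpha=\lim\phi^{n_j}$ and $\beta=\lim\phi^{k_j}$ with $k_j-n_j\to\infty$. An accumulation point $\gamma$ of $(\phi^{k_j-n_j})$ satisfies $\alpha\circ\gamma=\beta$. So $G$ is a group. Its unit $\pi$ is a smooth retraction commuting with $\phi$, and $G$ acts by diffeomorphisms on $Y=\pi(X)$. Averaging a Riemannian metric on $Y$ over $G$ gives a smooth invariant metric. Since $\phi\circ\pi\in G$, the map $\phi|_Y$ is an isometry with relatively compact orbits. Finally, every accumulation point $\alpha$ of $(\phi^n)$ satisfies $\alpha=\alpha\circ\pi$, which gives the convergence in (iii).
\end{proof}

\section{Kreiss bounded composition operators on $\D'(X)$}\label{sec:distributions}

Let $\D(X)$ be the space of compactly supported smooth densities on $X$. Its strong dual $\D'(X)$ is complete, barrelled and nuclear. Hence Theorem \ref{thm:main} applies, and Corollary \ref{cor:weighted} holds on $\D'(X)$ as well when $\phi$ is a diffeomorphism. In that case $C_\phi$ is the transpose of the push-forward $\phi_*$ on $\D(X)$.

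Kalmes and Santacreu proved that for a real analytic diffeomorphism of an interval, mean ergodicity and power boundedness of $C_\phi$ on distributions are both equivalent to $\phi^2=\mathrm{id}$ \cite[Theorem 4.9]{KS}. With rotations we obtain a rigidity theorem for smooth symbols in every dimension. Our method does not address their question whether mean ergodicity alone implies power boundedness for smooth symbols on the line.

\begin{theorem}\label{thm:distributions}
For a diffeomorphism $\phi$ of $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C_\phi$ is Kreiss bounded on $\D'(X)$.
\item[(ii)] For each $u\in\D'(X)$, the set $\{(\lambda C_\phi)^{[n]}u:\ n\in\N,\ \lambda\in\TT\}$ is bounded.
\item[(iii)] $C_\phi$ is power bounded on $\D'(X)$.
\item[(iv)] $\phi$ has relatively compact orbits and is an isometry of a smooth Riemannian metric on $X$.
\end{enumerate}
If $X$ is an open interval, these conditions hold if and only if $\phi^2=\mathrm{id}$.
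\end{theorem}

\begin{proof}
The first three conditions are equivalent by Theorem \ref{thm:main}. Under (iv), $\phi$ lies in a compact Lie group of diffeomorphisms. So $\bigcup_n\phi_*^n(W)$ is bounded for every bounded set $W\subset\D(X)$, which is (iii).

Assume (iii) and let $\omega\in\D(X)$. The closure $\Omega$ of $\{\phi_*^n\omega:n\ge0\}$ is compact in $\D(X)$, so its topology is induced by the $L^1$-norm of densities. The map $\phi_*$ is an isometry for this norm and sends $\Omega$ into itself. An isometry of a compact metric space into itself is surjective. Hence the full orbit $\{\phi_*^n\omega:n\in\Z\}$ is bounded in $\D(X)$. Looking at supports, we see that $X$ is exhausted by relatively compact open sets $U$ with $\phi(U)=U$.

Fix such a set $U$ and a positive smooth density $\nu$ on $X$, and write $\phi_*^n\nu=J_n\nu$. Choose $\omega\in\D(X)$ equal to $\nu$ on $U$. For $f\in\E(X)$,
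\[
\phi_*^n(f\omega)=(f\circ\phi^{-n})\,J_n\,\nu\qquad\text{on }U.
\]
Taking $f=1$, we find that the functions $J_n$, $n\in\Z$, are bounded in $\E(U)$ and uniformly bounded on $U$. Since $J_n\cdot(J_{-n}\circ\phi^{-n})=1$, they are also uniformly bounded away from zero on $U$. Therefore $\{f\circ\phi^n:n\in\Z\}$ is bounded in $\E(U)$ for every $U$, and thus in $\E(X)$.

So both $C_\phi$ and $C_{\phi^{-1}}$ are power bounded on $\E(X)$. The retraction in the proof of Theorem \ref{thm:smooth} has the form $\pi=\lim\phi^{n_j}$, and any accumulation point of $(\phi^{-n_j})$ is an inverse of $\pi$. Hence $\pi=\mathrm{id}$ and $Y=X$, which gives (iv).

On an interval, an isometry has the form $x\mapsto\pm x+c$ in an arc length coordinate. Nontrivial translations do not have relatively compact orbits, so (iv) implies $\phi^2=\mathrm{id}$. Conversely, $\phi^2=\mathrm{id}$ obviously implies (iii).
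\end{proof}

\end{document}
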